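\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\inn}{\underline{\mu}}
\newcommand{\out}{\overline{\mu}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\bL}{\overline{\Lambda}}

\begin{document}

\title[Regular approximation and finite quotients]{Regular approximation,
deterministic context-free languages, and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{outer density} of a language is the infimum of the densities of
its regular supersets, and its \emph{inner density} is the supremum of the
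densities of its regular subsets. Following Sin'ya, a language is
\emph{REG-measurable} if the two numbers agree. We prove that
REG-measurability is undecidable for deterministic context-free languages,
and that it is in fact $\Pi^0_2$-complete. We show that the outer densities
of these languages are exactly the right-c.e.\ reals in $[0,1]$ and that
their inner densities are exactly the left-c.e.\ reals in $[0,1]$. All of
this holds over a two-letter alphabet. The proofs use a pushdown automaton
whose regular approximations are governed by the finite quotients of an
arbitrary finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A finite automaton cannot recognize a nonregular language, but it may come
very close. One can often replace a context-free language by a regular
subset or superset at the cost of a small proportion of the words, and it
is natural to ask how small this proportion can be made. Eisman and
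Ravikumar \cite{ER} studied this question for a single pair of
approximations. Sin'ya \cite{S1} passed to the limit and obtained an
analogue for languages of Buck's measure density \cite{Buck} on the
integers.

\begin{defn}
Let $A$ be a finite alphabet. The \emph{density} of $L\subseteq A^*$ is
\[
 \delta(L)=\lim_{n\to\infty}\frac1n\sum_{k<n}\frac{|L\cap A^k|}{|A|^k},
\]
when the limit exists. The \emph{inner} and \emph{outer densities} of $L$
are
\begin{align*}
 \inn(L)&=\sup\{\delta(R): R\subseteq L,\ R \text{ regular}\},\\
 \out(L)&=\inf\{\delta(R): R\supseteq L,\ R \text{ regular}\}.
\end{align*}
Their difference $\out(L)-\inn(L)$ is the \emph{gap} of $L$, and $L$ is
\emph{REG-measurable}, or simply \emph{measurable}, if its gap is $0$.
\end{defn}

Every regular language has a rational density, which can be computed from
an automaton by the theory of finite Markov chains. Clearly
$\inn(L)=1-\out(A^*\setminus L)$. Measurability says that finite automata
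which may answer ``don't know'', but are never wrong, can decide $L$ on
sets of density as close to $1$ as we wish.

\begin{obs}
Both extreme values of the gap occur for very simple deterministic
context-free languages \cite{ER,S1}. The set of binary words with equally
many $0$'s and $1$'s is measurable, since for each $k$ it lies in the
regular language of density $1/k$ obtained by comparing the two numbers
modulo $k$. The set of words with more $0$'s than $1$'s has gap $1$.
\end{obs}

Sin'ya \cite{S1} showed that several much more complicated context-free
languages are measurable, among them Kemp's language \cite{Kemp} of
transcendental density, and he took up the decision problem for arbitrary
context-free grammars in \cite{S2}. Measurability with respect to subclasses
of the regular languages has also been studied; see Sin'ya and Yuyama
\cite{SY}. As far as we know, it has remained open whether one can decide
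if the language of a deterministic pushdown automaton is measurable, and
which numbers are inner or outer densities of such languages.

The deterministic case is the one in which a positive answer might be
expected. Stearns \cite{Stearns} proved that it is decidable whether a
deterministic context-free language is regular, and Berstel \cite{Berstel}
proved that the density of an unambiguous context-free language, when it
exists, is algebraic. It is true that regular separability of two
deterministic languages is undecidable \cite{SW,Kop}. But the languages of
encoded computations used for such results have forbidden factors, and a
language with a forbidden factor has outer density $0$. To be
nonmeasurable, a language must have every word as a factor.

A real number is \emph{right-c.e.}\ if it is the limit of a computable
nonincreasing sequence of rationals, and \emph{left-c.e.}\ if its negative
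is right-c.e. The following upper bounds are immediate.

\begin{obs}\label{upper}
Given a context-free language $L$ and a regular language $R$, we can decide
whether $L\subseteq R$. So $\out(L)$ is right-c.e., uniformly in a grammar
for $L$. Deterministic context-free languages are effectively closed under
complement, so for these languages $\inn(L)$ is left-c.e.\ and the gap is
right-c.e., again uniformly. Hence the set of deterministic pushdown
automata accepting measurable languages is $\Pi^0_2$.
\end{obs}

We show here that every bound in Observation \ref{upper} is sharp. We first
compute the outer density of the set of words representing a given subset
of a free group. We then associate with every finitely presented group $G$
a deterministic pushdown automaton, and prove that the outer density of its
language is the Haar measure of a closed set in the profinite completion
of $G$ (Theorem \ref{pda}). Together with a theorem of Bridson and Wilton
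\cite{BW}, this already shows that measurability is undecidable. For the
exact results we construct groups in which the relevant Haar measure can be
prescribed. We conclude that every right-c.e.\ real in $[0,1]$ is the outer
density of a deterministic context-free language of inner density $0$
(Theorem \ref{values}) and that measurability of these languages is
$\Pi^0_2$-complete (Theorem \ref{complete}). The last section determines
the possible pairs of distinct inner and outer densities and lists some
questions.

\section{Regular approximation of subsets of free groups}

We refer to \cite{HU} for automata and to \cite{Soare} for computability.
Finite automata are deterministic and complete, and $p\cdot w$ is the state
reached from $p$ on reading $w$.

\begin{defn}
If $G$ is a finitely generated group and $S\subseteq G$, let
\[
 \nu_G(S)=\inf_\psi \frac{|\psi(S)|}{|\psi(G)|},
\]
where $\psi$ ranges over all homomorphisms from $G$ to finite groups.
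\end{defn}

Thus $\nu_G(S)$ is the Haar measure of the closure of the image of $S$ in
the profinite completion of $G$. We shall use only the displayed formula.

Let $F$ be the free group on a nonempty finite set $Y$ and let
$A=Y\cup Y^{-1}$. For $w\in A^*$ we write $[w]$ for the element of $F$
which $w$ represents and $w^{-1}$ for the formal inverse of $w$. For
$S\subseteq F$ let $L_S=\{w\in A^*:[w]\in S\}$.

Call a state of a finite automaton over $A$ \emph{recurrent} if it lies in
a strongly connected component which no transition leaves. The next lemma
says that such a component behaves like a graph in which edges can be
crossed backwards, as in Stallings' theory of subgroups of free groups
\cite{Stallings}. Its proof uses the familiar device of a word of minimal
rank.

\begin{lem}\label{loops}
If $q$ is a recurrent state, then $H_q=\{[w]:q\cdot w=q\}$ is a subgroup of
finite index in $F$.
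\end{lem}

\begin{proof}
Let $C$ be the component of $q$. Choose a word $u$ for which $|C\cdot u|$
is least, and put $\tau=uu^{-1}$ and $J=C\cdot\tau$. Then $J$ also has this
least size. For any word $z$, the set $J\cdot z\tau=C\cdot\tau z\tau$ is
contained in $J$ and is at least as large, so $z\tau$ permutes $J$.

Fix $p\in J$ and a word $z$ with $p\cdot z=q$. Given any word $w$, the word
$\sigma=zww^{-1}z^{-1}\tau$ permutes $J$, so $p\cdot\sigma^k=p$ for some
$k\ge1$. Let $w'=w^{-1}z^{-1}\tau\sigma^{k-1}z$. Then
$q\cdot ww'=p\cdot\sigma^kz=q$ and $[w']=[w]^{-1}$. It follows that the
submonoid $H_q$ is closed under inverses.

For each $q'\in C$ choose a word $z_{q'}$ leading from $q'$ to $q$. If
$q\cdot w=q'$, then $[w]\in H_q[z_{q'}]^{-1}$. So $H_q$ has index at most
$|C|$.
\end{proof}

\begin{prop}\label{free}
For every $S\subseteq F$ we have $\out(L_S)=\nu_F(S)$.
\end{prop}

\begin{proof}
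Let $N$ be a normal subgroup of finite index in $F$. The language $L_{SN}$
is regular and contains $L_S$. Reading random letters defines an
irreducible, doubly stochastic Markov chain on $F/N$, so
$\delta(L_{SN})=|SN/N|/|F/N|$. Hence $\out(L_S)\le\nu_F(S)$.

Now let $R\supseteq L_S$ be accepted by a finite automaton. By Lemma
\ref{loops} there is a normal subgroup $N$ of finite index contained in
$H_q$ for every recurrent $q$. Suppose that $w\in L_{SN}$ leads from the
initial state to a recurrent state $q$. Since $N\subseteq H_q$, there is a
word $u$ with $q\cdot u=q$ and $[wu]\in S$. Then $wu\in R$, so $q$ is
accepting and $w\in R$. The words which do not lead to a recurrent state
form a set of density $0$. Thus $\delta(R)\ge\delta(L_{SN})\ge\nu_F(S)$.
\end{proof}

Our constructions use large alphabets. The following lemma reduces them to
two letters.

\begin{lem}\label{binary}
Let $A=\{0,1\}^m$ and $L\subseteq A^*$. Let $L'$ be the set of binary words
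$wu$ with $w\in L$ and $|u|<m$, where $w$ is read as a binary word. Then
$L'$ has the same inner and outer densities as $L$. From a deterministic
pushdown automaton for $L$ we can compute one for $L'$.
\end{lem}

\begin{proof}
The operation $L\mapsto L'$ commutes with complement and preserves
inclusion, regularity and the density of regular languages. So it suffices
for the first claim to show that $\out(L')\ge\out(L)$. Let $R\supseteq L'$
be regular. For $|u|<m$ the language $R_u=\{w\in A^*:wu\in R\}$ is regular
and contains $L$. Therefore
\[
 \delta(R)=\frac1m\sum_{|u|<m}2^{-|u|}\delta(R_u)\ge\out(L).
\]
For the second claim, store the incomplete block in the finite control.
\end{proof}

\section{Pushdown automata and finite quotients}

Let $G=\langle X\mid r_1,\dots,r_k\rangle$ be a finite presentation, where
$|X|\ge2$ and each $r_i$ is a nonempty freely reduced word. The word
problem of $G$ is usually far from context-free. We construct an action of
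a free group which a pushdown automaton can follow, and whose finite
quotients are nevertheless actions of $G$. Its Schreier graph is a
context-free graph of the kind studied by Muller and Schupp \cite{MS} and
by Ceccherini-Silberstein and Woess \cite{CW}, but we need none of that
theory.

Let $\Omega$ be the set of freely reduced words over $X\cup X^{-1}$, which
we identify with the free group on $X$, and let $o$ be the empty word. The
letters of $X$ act on $\Omega$ by right multiplication. For each $i$ choose
a letter $a_i\in X\cup X^{-1}$ which is neither the last letter of $r_i$
nor the inverse of its first letter. Let a new letter $d_i$ act on $\Omega$
by exchanging
\[
 \omega a_i \quad\text{and}\quad \omega a_ir_i
\]
for every reduced word $\omega a_i$, and fixing all other words. The word
$\omega a_ir_i$ is reduced and does not end in $a_i$, so this is a
well-defined involution.

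We now have a transitive right action on $\Omega$ of the free group $F$ on
$Y=X\cup\{d_1,\dots,d_k\}$. Let $\pi:F\to G$ be the homomorphism which is
the natural map on $X$ and sends each $d_i$ to $1$. Note that
$\pi(\omega\cdot g)=\pi(\omega)\pi(g)$ for $\omega\in\Omega$ and $g\in F$.
For $K\subseteq\Omega$, define a language over $A=Y\cup Y^{-1}$ by
\[
 L(K)=\{w\in A^*:o\cdot[w]\in K\}.
\]

\begin{thm}\label{pda}
For every $K\subseteq\Omega$,
\[
 \out(L(K))=\nu_G(\pi(K)) \quad\text{and}\quad
 \inn(L(K))=1-\nu_G(\pi(\Omega\setminus K)).
\]
If $K$ is regular, then $L(K)$ is accepted by a deterministic pushdown
automaton which can be computed from the presentation and a finite
automaton for $K$.
\end{thm}

\begin{proof}
After reading $w$, the pushdown automaton holds $o\cdot[w]$ on its stack.
Each stack letter is stored together with the state reached by the finite
automaton for $K$ on the prefix ending with that letter. A letter of
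$X\cup X^{-1}$ causes one push or one pop, and $d_i^{\pm1}$ requires only
the top $|r_i|+1$ letters. The state stored on top determines acceptance.

Since $A^*\setminus L(K)=L(\Omega\setminus K)$, it remains to prove the
first formula. Let $U\le F$ be the stabilizer of $o$. Then
$U\subseteq\ker\pi$ and $L(K)=L_{UK}$, so $\out(L(K))=\nu_F(UK)$ by
Proposition \ref{free}.

Let $N$ be a normal subgroup of finite index in $F$. We claim that
$\ker\pi\subseteq UN$. Let $Z$ be the finite set of right cosets of $UN$.
The map $\omega\mapsto UN\omega$ from $\Omega$ onto $Z$ is
$F$-equivariant. For any $p\in Z$ and any $x\in X\cup X^{-1}$, some word
ending in $x$ maps to $p$. Indeed, if $\omega$ maps to $p$, we can take the
reduced form of $\omega x^n$, where $n>|\omega|$ is a multiple of $|Z|!$.

Choose $x$ different from $a_i$ and from the last letter of $r_i$. A word
ending in $x$ is fixed by $d_i$, so $p\cdot d_i=p$. Next choose $x=a_i$. A
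word $\omega$ ending in $a_i$ satisfies $\omega\cdot r_i=\omega\cdot d_i$,
so $p\cdot r_i=p\cdot d_i=p$. Thus all the $d_i$ and $r_i$ act trivially on
$Z$. They normally generate $\ker\pi$, and the claim follows.

We now have $UN=(\ker\pi)N$. So the image of $UK$ occupies the same
proportion of $F/N$ as the image of $\pi(K)$ occupies of $G/\pi(N)$. Every
normal subgroup of finite index in $G$ has the form $\pi(N)$, and hence
$\nu_F(UK)=\nu_G(\pi(K))$.
\end{proof}

\begin{cor}\label{product}
Given a finite presentation of a group $G$ and finite generating sets for
subgroups $Q$ and $P$, we can compute a deterministic pushdown automaton
accepting a language $L\subseteq\{0,1\}^*$ with $\inn(L)=0$ and
$\out(L)=\nu_G(QP)$.
\end{cor}

\begin{proof}
Add to the presentation disjoint sets $X_Q$ and $X_P$ of new generators,
with relators equating them to the given generators of $Q$ and $P$. Add two
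more generators $z,z'$ and the relators $z,z'$. Repeat a relator as often
as necessary to make $|A|$ a power of $2$. Let $K$ be the regular set of
reduced words in $(X_Q\cup X_Q^{-1})^*(X_P\cup X_P^{-1})^*$. Then
$\pi(K)=QP$. Every element of $G$ is represented by a reduced word ending
in $z$, so $\pi(\Omega\setminus K)=G$. Apply Theorem \ref{pda} and Lemma
\ref{binary}.
\end{proof}

Building on work of Slobodskoi \cite{Slob}, Bridson and Wilton \cite{BW}
proved that no algorithm decides whether a finitely presented group has a
nontrivial finite quotient. This gives a short proof of undecidability.

\begin{cor}\label{undec}
Measurability of deterministic context-free languages is undecidable, even
for languages known to have density $0$ and gap either $0$ or $1$.
\end{cor}

\begin{proof}
Given a finitely presented group $H$, apply Corollary \ref{product} to
$G=H*H$ and $Q=P=1$, using empty generating sets. If $H$ has no nontrivial
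finite quotient, neither does $G$, and the gap is $1$. If $H$ has a
nontrivial finite quotient $H_0$, then $G$ maps onto the infinite
residually finite group $H_0*H_0$, and the gap is $0$. The language has
density $0$ because $K=\{o\}$, and the return probabilities of simple
random walk on an infinite connected regular graph tend to $0$.
\end{proof}

\section{An algebra of finite computations}\label{algebra}

In order to prescribe $\nu_G(QP)$ exactly, we need control over all finite
quotients of $G$. We first obtain such control for an algebra. Its
generators are operators on finite squares cut from the space-time diagram
of a Turing machine, which we describe by local rules in the manner of Wang
\cite{Wang}.

Fix an alphabet $\Sigma$ with $16$ letters, and let $W_0,W_1,\dots$ be a
standard enumeration of the c.e.\ subsets of $\Sigma^+$. Fix a
deterministic Turing machine $M$ with tape cells $0,1,2,\dots$ which starts
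on cell $0$, never stops, and behaves as follows on input $1^n$, where
$1\notin\Sigma$. Some of its states are called \emph{printing states}.
Whenever $M$ is in such a state, an initial segment of the tape holds a
word of $\Sigma^+$, no other cell holds a letter of $\Sigma$, and we say
that this word is \emph{printed}. Each word of $W_n$ is printed at exactly
one time, and no other word is printed.

Fix $n$ for the rest of this section.

\begin{defn}
An integer $d\ge1$ is \emph{admissible} if $M$, on input $1^n$, is in a
printing state at time $d-1$. The word then printed is denoted $u_d$.
\end{defn}

The words $u_d$ are distinct, and $1\le|u_d|\le d$.

For $y\ge0$ and $-2\le x\le y$, let the label $\alpha(x,y)$ describe tape
cell $y-x$ at time $y$. It records the symbol in the cell, the state of $M$
if the head is there, and whether the cell is cell $0$. For $x>y$ let
$\alpha(x,y)$ be a special label $\circ$. For $x,y\ge0$ put
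\[
 \beta(x,y)=(\alpha(x-2,y),\alpha(x-1,y)).
\]
The description of a cell is determined by the descriptions of that cell
and its neighbors one step earlier. So there are functions $\varphi$ and
$\chi$, defined on all pairs of labels and independent of $n$, such that
for $x,y\ge0$,
\[
 \alpha(x,y+1)=\varphi(\alpha(x,y),\beta(x,y)),\qquad
 \beta(x+1,y)=\chi(\alpha(x,y),\beta(x,y)).
\]
We have $\alpha(x,0)=\circ$ for $x\ge1$. The label $\beta(0,y)$ describes
two cells which the head has not yet visited, so for $y\ge n$ it is a fixed
pair $\beta_0$ of blank cells.

Let $T$ consist of symbols $h,h^*,v,v^*$, a symbol $p_\alpha$ for each
possible label $\alpha$, and a symbol $q_\beta$ for each possible label
$\beta$. This finite set does not depend on $n$. We use the abbreviations
\begin{gather*}
 \ell=1-hh^*,\qquad r=1-h^*h,\qquad b=1-vv^*,\qquad t=1-v^*v,\\
 f=\ell b,\qquad c=rt,
\end{gather*}
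and we let $\Delta$ be the sum of those $p_\alpha$ for which $\alpha$
describes cell $0$.

\begin{defn}
Let $\Lambda=\Lambda_n$ be the unital associative $\FF$-algebra generated
by $T$ subject to the following finitely many relations.
\begin{enumerate}
\item[(R1)] $hh^*h=h$, $h^*hh^*=h^*$, $vv^*v=v$, $v^*vv^*=v^*$, and each of
$h,h^*$ commutes with each of $v,v^*$.
\item[(R2)] $p_\alpha p_{\alpha'}=0$ for $\alpha\ne\alpha'$, and
$q_\beta q_{\beta'}=0$ for $\beta\ne\beta'$.
\item[(R3)] $p_{\alpha(0,0)}f=f$, $\ p_\circ hb=hb$,
$\ q_{\beta_0}v^n\ell=v^n\ell$, and $q_{\beta(0,y)}v^yf=v^yf$ for $y<n$.
\item[(R4)] $p_{\varphi(\alpha,\beta)}vp_\alpha q_\beta=vp_\alpha q_\beta$
and $q_{\chi(\alpha,\beta)}hp_\alpha q_\beta=hp_\alpha q_\beta$ for all
$\alpha,\beta$.
\item[(R5)] $r\Delta=t\Delta$.
\item[(R6)] $tp_\alpha=0$ whenever $\alpha$ shows the head in a nonprinting
state.
\end{enumerate}
\end{defn}

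By (R1), the elements $\ell,r,b,t,f,c$ are idempotents, and
$hr=h^*\ell=vt=v^*b=0$.

For $d\ge1$ let $V_d$ be the $\FF$-vector space with basis
$\{[x,y]:0\le x,y<d\}$. Let $h$ and $h^*$ increase and decrease $x$ by $1$,
and let $v$ and $v^*$ do the same to $y$, the result being $0$ if it lies
outside the square. Let $p_\alpha$ and $q_\beta$ be the coordinate
projections onto the points with the indicated label. Then $\ell,r,b,t$
project onto the left, right, bottom and top edges, $f$ and $c$ project
onto the corners $[0,0]$ and $[d-1,d-1]$, and $\Delta$ projects onto the
diagonal. Relations (R1)--(R5) hold on every $V_d$. The top row always
contains the head, so (R6) holds exactly when $d$ is admissible.

The operators $h^xv^yf(v^*)^{y'}(h^*)^{x'}$ are the matrix units of
$\End(V_d)$. Thus the $V_d$ with $d$ admissible are absolutely simple
$\Lambda$-modules of distinct dimensions. By the density theorem, the map
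\begin{equation}\label{onto}
 \Lambda\longrightarrow\prod_{d\in D}\End(V_d)
\end{equation}
is onto for every finite set $D$ of admissible integers.

We must show that there are no other finite modules which matter. The
purpose of (R5) is to let each of the two shifts control the other.

\begin{lem}\label{idem}
Put $\gamma_x=(h^*)^xh^xf$ and $\varepsilon_d=\gamma_{d-1}-\gamma_d$.
The $\varepsilon_d$, for $d\ge1$, are pairwise orthogonal idempotents in
$f\Lambda f$. If $d$ is admissible, then $\Lambda\varepsilon_d$ is a
quotient of the module $V_d$. Otherwise $\varepsilon_d=0$.
\end{lem}

\begin{proof}
Put $w_{xy}=h^xv^yf$. We first check that
\begin{equation}\label{labels}
 p_{\alpha(x,y)}w_{xy}=w_{xy}=q_{\beta(x,y)}w_{xy}.
\end{equation}
The first equality for $y=0$ and the second for $x=0$ follow from (R3),
since $b$ commutes with $h$ and $\ell$ commutes with $v$. The remaining
cases follow from (R4) by induction on $x+y$. By (R2), all other
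$p_\alpha$ and $q_\beta$ annihilate $w_{xy}$ on the left. In particular
$\Delta w_{xx}=w_{xx}$, and so (R5) gives
\begin{equation}\label{diag}
 rh^xv^xf=th^xv^xf.
\end{equation}

Put $\gamma'_x=(v^*)^xv^xf$. We prove by induction on $x$ that
\begin{equation}\label{ind}
 \gamma_x=\gamma'_x,\qquad h^x\gamma_x=h^xf,\qquad v^x\gamma_x=v^xf.
\end{equation}
This is clear for $x=0$. Assume it for $x$. Multiplying \eqref{diag} on the
left by $(v^*)^x$ and using (R1) and \eqref{ind}, we obtain
\begin{equation}\label{edge}
 rh^xf=h^x(v^*)^xtv^xf=h^x(\gamma'_x-\gamma'_{x+1}).
\end{equation}
Multiplying this on the left by $(h^*)^x$ gives
\[
 \gamma_x-\gamma_{x+1}=(v^*)^xtv^x\gamma_x=(v^*)^xtv^xf
 =\gamma'_x-\gamma'_{x+1},
\]
so $\gamma_{x+1}=\gamma'_{x+1}$. Multiplying \eqref{edge} on the left by
$h$ and using $hr=0$ gives $h^{x+1}\gamma_{x+1}=h^{x+1}\gamma_x=h^{x+1}f$.
The argument for $v$ is symmetric. This completes the induction.

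Since $b\gamma_x=\gamma_x$ and $\ell\gamma'_x=\gamma'_x$, we have
$\gamma_x\in f\Lambda f$. For $x\le y$, \eqref{ind} now gives
\[
 \gamma_y\gamma_x=(h^*)^yh^y\gamma_x=\gamma_y,\qquad
 \gamma_x\gamma_y=(v^*)^xv^x(h^*)^yh^yf=(h^*)^yh^y\gamma_x=\gamma_y.
\]
So the $\gamma_x$ form a decreasing sequence of idempotents, and the
$\varepsilon_d$ are orthogonal idempotents.

Equation \eqref{edge} says that $rh^xf=h^x\varepsilon_{x+1}$. Hence
$rh^x\varepsilon_d$ equals $h^x\varepsilon_d$ if $x=d-1$ and is $0$
otherwise. It follows that
\[
 h^d\varepsilon_d=0,\qquad
 h^*h^{x+1}\varepsilon_d=h^x\varepsilon_d\quad(x<d-1),\qquad
 h^*\varepsilon_d=0,
\]
where the last equality comes from $h^*f=0$. The same holds for $v$.
Together with \eqref{labels}, this shows that the linear map
$[x,y]\mapsto h^xv^y\varepsilon_d$ from $V_d$ to $\Lambda$ commutes with
the action of every element of $T$. Its image is therefore
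$\Lambda\varepsilon_d$.

If $d$ is not admissible, one of the elements $tp_\alpha$ in (R6) fixes a
basis vector $[x,d-1]$. Then $h^xv^{d-1}\varepsilon_d=0$, and applying
$(h^*)^x(v^*)^{d-1}$ gives $\varepsilon_d=0$.
\end{proof}

\begin{lem}\label{finite}
Let $\bL$ be a finite quotient ring of $\Lambda$. There are a finite set
$D$ of admissible integers and an ideal $I$ of $\bL$ such that:
\begin{enumerate}
\item the map \eqref{onto} factors through $\bL$ and induces an isomorphism
$\bL/I\cong\prod_{d\in D}\End(V_d)$;
\item there is an $\iota\in I$ with $a\iota=a$ for all $a\in I$;
\item $Ic=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We calculate in $\bL$. There are $y<x$ with $h^y=h^x$, and then
$\gamma_x=(h^*)^{x-y}\gamma_y=0$, because $\gamma_y=f\gamma_y$ and
$h^*f=0$. So $D=\{d:\varepsilon_d\ne0\}$ is finite and
$f=\sum_{d\in D}\varepsilon_d$. By Lemma \ref{idem} and the simplicity of
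the $V_d$, every $d\in D$ is admissible and
$\bL f\cong\bigoplus_{d\in D}V_d$. Let $I$ be the annihilator of this
module. Then (1) holds, and $I\cdot\bL f\bL=0$.

On $V_{d'}$, the element $\varepsilon_d$ acts as $f$ if $d=d'$ and as $0$
otherwise. Hence
\[
 \eta=\sum_{d\in D}\ \sum_{x,y<d}h^xv^y\varepsilon_d(v^*)^y(h^*)^x
\]
acts as the identity on each $V_d$ with $d\in D$. So $\iota=1-\eta$ lies in
$I$. Since $\eta\in\bL f\bL$, we have $I\eta=0$, which proves (2).

For (3) it suffices to show that $c\in\bL f\bL$. Consider the
finite-dimensional module $E=\bL/\bL f\bL$, on which $f$ acts as $0$. The
subspace $tE$ is invariant under $h$ and $h^*$, and $h$ maps $(1-r)tE$
bijectively onto $(1-\ell)tE$. So $\dim rtE=\dim\ell tE$. The same argument
with $v$ on $\ell E$ gives $\dim t\ell E=\dim b\ell E=0$. Thus $cE=0$, as
required.
\end{proof}

We also need a way to address the printed word. For $\sigma\in\Sigma$ let
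$s_\sigma$ be the sum of the elements $tp_\alpha$ for which $\alpha$ shows
the symbol $\sigma$, and let $s=\sum_\sigma s_\sigma$. For admissible $d$,
the element $s$ acts on $V_d$ as the coordinate projection onto
\[
 Y_d=\operatorname{span}\{[d-1-i,\,d-1]:0\le i<|u_d|\}.
\]
This space contains the corner $o_d=[d-1,d-1]$. Let $B$ be the subalgebra
of $\Lambda$, not required to contain $1$, generated by the $s_\sigma$,
$shs$ and $sh^*s$. Every $a\in B$ acts on $V_d$ in the same way as $sas$.

\begin{lem}\label{corner}
For every finite set $D$ of admissible integers, $B$ maps onto
$\prod_{d\in D}\End(Y_d)$.
\end{lem}

\begin{proof}
On $Y_d$ the element $s$ is the identity, and $shs$ and $sh^*s$ are the two
truncated shifts. These generate $\End(Y_d)$. The $B$-module $Y_d$
determines the word $u_d$: the kernel of $shs$ on $Y_d$ is spanned by
$o_d$, and for $i<\dim Y_d$ the vector $(sh^*s)^io_d$ is fixed by
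$s_\sigma$ exactly when cell $i$ holds $\sigma$. Since the $u_d$ are
distinct, the $Y_d$ are pairwise nonisomorphic, and the density theorem
applies.
\end{proof}

\section{Inner and outer densities of deterministic languages}

Steinberg groups provide a well-known passage from finitely presented rings
to finitely presented groups; see \cite{KM} and the discussion in
\cite{CK}. For a ring $R$, the group $\St_6(R)$ has generators
$\xi_{ij}(a)$, where $1\le i\ne j\le6$ and $a\in R$, and relations
\begin{align*}
 \xi_{ij}(a)\xi_{ij}(a')&=\xi_{ij}(a+a'),\\
 [\xi_{ij}(a),\xi_{jk}(a')]&=\xi_{ik}(aa') &&(i\ne k),\\
 [\xi_{ij}(a),\xi_{kl}(a')]&=1 &&(j\ne k,\ i\ne l).
\end{align*}
It maps to $\GL_6(R)$, with $\xi_{ij}(a)$ going to the corresponding
elementary matrix. If $I$ is an ideal, then $\St_6(R/I)$ is the quotient of
$\St_6(R)$ by the normal closure of the $\xi_{ij}(a)$ with $a\in I$, and it
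is enough to let $a$ range over generators of the ideal. We use two
published facts.
\begin{enumerate}
\item[(S1)] If $T$ is finite, then the group
$\St_6(\mathbb{Z}\langle T\rangle)$ over the free associative ring is
finitely presented. This is a theorem of Krsti\'c and McCool \cite{KM}.
\item[(S2)] If $R$ is a finite product of matrix algebras over $\FF$, then
$\St_6(R)\to\GL_6(R)$ is an isomorphism.
\end{enumerate}
For (S2), the map is onto by Gaussian elimination. Since $R$ has stable
rank $1$, its kernel is isomorphic to $K_2(R)$ by the stability theorem of
van der Kallen \cite{vdK} and Suslin and Tulenbaev \cite{ST}. Finally,
$K_2(R)=0$, because $K_2$ is Morita invariant, commutes with finite
products, and vanishes on finite fields \cite[Chapter III]{Weibel}.

Let $G=\St_6(\Lambda_n)$. Fix once and for all a finite presentation of
$\St_6(\mathbb{Z}\langle T\rangle)$ on the generators $\xi_{ij}(a)$ with
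$a\in T\cup\{1\}$. The Steinberg relations express each $\xi_{ij}(a)$
effectively as a word in these generators. So a finite presentation of $G$
can be computed from $n$.

\begin{defn}
Let $P$ be the subgroup of $G$ generated by the elements
\[
 \xi_{ij}(a)\quad(j\ne1),\qquad \xi_{i1}(a(1-c)),
\]
where $a\in\Lambda$. Let $Q$ be the subgroup generated by the elements
\begin{enumerate}
\item[(Q1)] $\xi_{ij}(a)$ with $i\ge4$ and $a\in\Lambda$;
\item[(Q2)] $\xi_{ij}((1-s)a)$ with $i\le3<j$ and $a\in\Lambda$;
\item[(Q3)] $\xi_{ij}(a)$ with $i,j\le3$ and $a\in B$.
\end{enumerate}
\end{defn}

Both subgroups have explicit finite generating sets. For $P$, and for (Q1)
and (Q2), it is enough to take $a\in T\cup\{1\}$. Indeed, the commutator
relation first produces all $\xi_{ij}(a)$ with $i,j\ge2$ in the case of
$P$, and with $i,j\ge4$ in the case of $Q$. One more commutator with a
generator having $a=1$ produces the others. For (Q3) it is enough to take
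the finitely many generators of $B$, since three indices are available.

For admissible $d$ put
\[
 \lambda_d=\frac{2^{6d^2}-2^{6d^2-3|u_d|}}{2^{6d^2}-1}.
\]
Since $6d^2>3|u_d|$, we have
\begin{equation}\label{lambda}
 1-8^{-|u_d|}\ \le\ \lambda_d\ \le\ 1-\tfrac12\,8^{-|u_d|}.
\end{equation}

\begin{prop}\label{haar}
We have $\nu_G(QP)=\prod_d\lambda_d$, where $d$ ranges over all admissible
integers.
\end{prop}

\begin{proof}
Let $D$ be a finite set of admissible integers. By \eqref{onto} and (S2),
$G$ maps onto $H_D=\prod_{d\in D}\GL(V_d^6)$. Here $\xi_{ij}(a)$ acts on
$z=(z_1,\dots,z_6)\in V_d^6$ by adding $az_j$ to $z_i$. We first find the
image of $QP$ in $H_D$. By \eqref{onto} and Lemma \ref{corner}, the action
on one factor of any generator in the definition of $P$ or $Q$ is also the
action of a generator of the same type which is trivial on the other
factors. So we may consider one $d$ at a time.

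Let $\mathbf{o}=(o_d,0,0,0,0,0)$. Every generator of $P$ fixes
$\mathbf{o}$. The standard basis of $V_d^6$ consists of six blocks, and the
image of $P$ contains every elementary transvection
$1+E_{\mathbf{i}\mathbf{j}}$ for which the basis vectors $\mathbf{i}$ and
$\mathbf{j}$ lie in different blocks and $\mathbf{j}\ne\mathbf{o}$. For
distinct $\mathbf{i},\mathbf{j}$ in the same block we use the commutator of
$1+E_{\mathbf{i}\mathbf{k}}$ and $1+E_{\mathbf{k}\mathbf{j}}$, where
$\mathbf{k}\neq\mathbf{o}$ lies in another block. Over $\FF$ the
transvections with $\mathbf{j}\ne\mathbf{o}$ generate the stabilizer of
$\mathbf{o}$, so this stabilizer is the image of $P$.

Next let
\[
 O_d=\{z\in V_d^6:(sz_1,sz_2,sz_3)\ne0\}.
\]
Generators of types (Q1) and (Q2) do not change the triple
$(sz_1,sz_2,sz_3)$, and those of type (Q3) act on it through
$\GL(Y_d^3)$, which they generate. So $Q$ preserves $O_d$. Given
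$z\in O_d$, use (Q3) to make the triple equal to $(o_d,0,0)$. Now
$z_1\ne0$, so we can use (Q1) to make $z_4\ne0$, and then (Q2) to make
$(1-s)z_i=0$ for $i\le3$. Finally use (Q1) to make $z_4=z_5=z_6=0$. The
result is $\mathbf{o}$. Thus $O_d$ is the $Q$-orbit of $\mathbf{o}$.

The image of $QP$ in the factor $\GL(V_d^6)$ is therefore
$\{g:g\mathbf{o}\in O_d\}$. Since this factor is transitive on nonzero
vectors, the image has proportion $|O_d|/(2^{6d^2}-1)=\lambda_d$. So the
image of $QP$ in $H_D$ has proportion $\prod_{d\in D}\lambda_d$. As $D$ was
arbitrary, $\nu_G(QP)\le\prod_d\lambda_d$.

For the reverse inequality, let $\psi$ map $G$ onto a finite group
$\Gamma$. The sets $J_{ij}=\{a:\psi(\xi_{ij}(a))=1\}$ are additive
subgroups of finite index in $\Lambda$. For distinct $i,j,k$ we have
$J_{ij}\Lambda\subseteq J_{ik}$ and $\Lambda J_{jk}\subseteq J_{ik}$. Hence
they all equal a single two-sided ideal $J$, and $\psi$ factors through
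$\St_6(\bL)$, where $\bL=\Lambda/J$ is finite. Take $D$, $I$ and $\iota$ as
in Lemma \ref{finite}, and let $N$ be the subgroup of $\St_6(\bL)$
generated by all $\xi_{ij}(a)$ with $a\in I$.

We claim that $N$ is normal. Let $a\in I$. The Steinberg relations show
that conjugating $\xi_{ij}(a)$ by $\xi_{kl}(a')$ gives an element of $N$
unless $(k,l)=(j,i)$. In the remaining case choose $m\ne i,j$ and write
\[
 \xi_{ij}(a)=[\xi_{im}(a),\xi_{mj}(\iota)].
\]
The previous case applies to both entries of this commutator, and the claim
follows. By (S2), $\St_6(\bL)/N\cong\St_6(\bL/I)\cong H_D$.

Since $a=a(1-c)$ for $a\in I$, the subgroup $N$ lies in the image of $P$.
Thus $\psi(QP)$ is a union of cosets of the image $N'$ of $N$ in $\Gamma$,
and $\Gamma/N'$ is a quotient of $H_D$. The proportion occupied by a set
cannot decrease on passing to a quotient group. Therefore
\[
 \frac{|\psi(QP)|}{|\Gamma|}\ \ge\ \prod_{d\in D}\lambda_d
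 \ \ge\ \prod_d\lambda_d. \qedhere
\]
\end{proof}

It remains to choose the c.e.\ set $W_n$. Printing a word of length $m$
multiplies the product by about $1-8^{-m}$, and we have $16^m$ such words
to spend. This is ample for a greedy construction.

\begin{thm}\label{values}
A real number $\kappa\in[0,1]$ is the outer density of a deterministic
context-free language if and only if it is right-c.e. Given an index for a
computable nonincreasing sequence of rationals in $[0,1]$ with limit
$\kappa$, we can compute a deterministic pushdown automaton accepting a
language $L\subseteq\{0,1\}^*$ with
\[
 \inn(L)=0\quad\text{and}\quad\out(L)=\kappa.
\]
\end{thm}

\begin{proof}
Necessity is Observation \ref{upper}. Let $\kappa_0\ge\kappa_1\ge\cdots$ be
the given sequence. By Corollary \ref{product} and Proposition \ref{haar},
it suffices to find effectively an $n$ for which
$\prod_d\lambda_d=\kappa$. We enumerate a subset of $\Sigma^+$ in stages.
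By the recursion theorem with parameters, we may assume that we know an
index $n$ such that this set is $W_n$.

We maintain a rational number $\Pi$, initially $1$. At stage $k$, look for
a word $u$ which has not yet been enumerated and satisfies
\[
 |u|\le k\quad\text{and}\quad\Pi\cdot(1-8^{-|u|})\ge\kappa_k.
\]
If there is none, do nothing. Otherwise enumerate such a word $u$ of least
length. Then run $M$ on input $1^n$ until it prints $u$, which it must do
because $u\in W_n$. This gives the integer $d$ with $u_d=u$, and we replace
$\Pi$ by $\Pi\lambda_d$.

The values of $\Pi$ are nonincreasing and converge to
$\Pi_\infty=\prod_d\lambda_d$. By the first inequality in \eqref{lambda},
they never fall below $\kappa$. Suppose that $\Pi_\infty>\kappa$. Choose
$m$ so large that
\[
 \Pi_\infty(1-8^{-m})>\kappa\quad\text{and}\quad
 \bigl(1-\tfrac12\,8^{-m}\bigr)^{16^m}<\Pi_\infty.
\]
At every sufficiently late stage, each word of length $m$ which has not
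been enumerated satisfies our conditions. While such a word remains, we
therefore enumerate a word of length at most $m$ at each of these stages.
So all $16^m$ words of length $m$ are eventually enumerated. The second
inequality in \eqref{lambda} now contradicts the choice of $m$. Hence
$\Pi_\infty=\kappa$.
\end{proof}

\begin{cor}
The inner densities of deterministic context-free languages are exactly the
left-c.e.\ reals in $[0,1]$, and their gaps are exactly the right-c.e.\
reals in $[0,1]$.
\end{cor}

\begin{proof}
Combine Observation \ref{upper} with Theorem \ref{values}, taking
complements for the first assertion.
\end{proof}

In particular, although the density of a deterministic context-free
language is algebraic whenever it exists, the limit of its best regular
approximations can be the halting probability of a universal machine. We
can also locate the decision problem exactly.

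\begin{thm}\label{complete}
The set of deterministic pushdown automata over $\{0,1\}$ which accept
measurable languages is $\Pi^0_2$-complete.
\end{thm}

\begin{proof}
It is $\Pi^0_2$ by Observation \ref{upper}. Given $j$, let $W_{j,k}$ be the
part of $W_j$ enumerated in $k$ steps, and apply Theorem \ref{values} to
$\kappa_k=2^{-|W_{j,k}|}$. The resulting language is measurable if and only
if $\lim_k\kappa_k=0$, that is, if and only if $W_j$ is infinite. The set
of such $j$ is $\Pi^0_2$-complete \cite{Soare}.
\end{proof}

\section{Further results and open questions}

Observation \ref{upper} applies to all context-free languages. So Theorem
\ref{values} also shows that the outer densities of unambiguous
context-free languages, and of arbitrary context-free languages, are
exactly the right-c.e.\ reals in $[0,1]$. Nondeterminism produces no new
values. For nonmeasurable deterministic languages, we can prescribe the two
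densities independently.

\begin{thm}
Let $0\le\kappa<\kappa'\le1$. There is a deterministic context-free
language $L\subseteq\{0,1\}^*$ with $\inn(L)=\kappa$ and $\out(L)=\kappa'$
if and only if $\kappa$ is left-c.e.\ and $\kappa'$ is right-c.e.
\end{thm}

\begin{proof}
Only sufficiency remains. Choose a dyadic rational $\rho$ with
$\kappa<\rho<\kappa'$, and a set $U\subseteq\{0,1\}^k$ with $\rho2^k$
elements. By Theorem \ref{values} and closure under complement, there are
deterministic context-free languages $L_1$ and $L_2$ with
\[
 \inn(L_1)=\frac{\kappa}{\rho},\quad\out(L_1)=1,\qquad
 \inn(L_2)=0,\quad\out(L_2)=\frac{\kappa'-\rho}{1-\rho}.
\]
Let $L=UL_1\cup(\{0,1\}^k\setminus U)L_2$. The density of a regular
language $R$ is the average of the densities of $\{w:uw\in R\}$ over
$u\in\{0,1\}^k$, and regular approximations can be chosen separately after
each prefix $u$. So inner and outer densities satisfy the same averaging
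formula. This gives $\inn(L)=\kappa$ and $\out(L)=\kappa'$.
\end{proof}

The automaton of Theorem \ref{pda} keeps a reduced word on its stack, and
the same input letter sometimes pushes and sometimes pops. It is therefore
neither a one-counter automaton nor a visibly pushdown automaton.

\begin{question}
Is measurability decidable for deterministic one-counter languages? Is it
decidable for visibly pushdown languages?
\end{question}

If $R$ is regular and $L$ is given by an arbitrary context-free grammar,
then $R\subseteq L$ is a $\Pi^0_1$ condition. So measurability of
context-free languages is $\Pi^0_3$, and it is $\Pi^0_2$-hard by Theorem
\ref{complete}.

\begin{question}
Is measurability of context-free languages $\Pi^0_3$-complete? Which real
numbers are inner densities of context-free languages?
\end{question}

\end{document}
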